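\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Almost products and minimal sets in graph bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolyada, Snoha and Trofimchuk proved that a typical fibre $Y$ of a minimal set of a fibre-preserving map in a graph bundle is a finite set, a Cantor set or a finite disjoint union of circles. We extend this description to all fibres and prove a converse. A compact subset of a connected graph occurs as a fibre if and only if it has at least $N$ components (when $Y$ has $N$ points), has infinitely many components (when $Y$ is a Cantor set), or is a union of circles with at least $m$ components (when $Y$ consists of $m$ circles). In the finite case and in the case of circles, the minimal set is, locally over the base, an almost one-to-one extension of a product. For a Cantor base and a connected graph, this property characterizes the minimal sets of these two types. It also characterizes those of Cantor type, apart from a class of sets which we call thin. Thin minimal sets exist, and we do not classify them. We also show that the minimal sets of triangular maps of the square form a non-Borel family.

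\medskip
\noindent\textbf{Keywords} Minimal set, graph bundle, skew product, almost one-to-one map, cantoroid

\noindent\textbf{Mathematics Subject Classification (2020)} Primary 37B05; Secondary 37B45, 54H05
\end{abstract}

\section{Introduction and statement of main results}

A continuous selfmap of a compact metric space, invertible or not, is \emph{minimal} if all its forward orbits are dense. A \emph{minimal set} of a map is a nonempty closed invariant set on which the map is minimal. Given a class of maps, one would like to recognize its minimal sets by their topology alone.

For maps of connected graphs this can be done. The minimal sets are the nonempty finite sets, the Cantor sets and the finite disjoint unions of circles \cite{BHS}. We call a space of one of these three kinds a \emph{model}. Balibrea, Downarowicz, Hric, Snoha and \v Spitalsk\'y \cite{BDHSS} solved the problem for local dendrites. Their main tool is the theorem that every \emph{cantoroid} admits a minimal map. A cantoroid is a compact metric space without isolated points in which the one-point components are dense. In this paper we treat the same problem for fibre-preserving maps in graph bundles.

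\subsection{Fibre-preserving maps and their minimal sets}

A \emph{fibre space} $(M,B,p)$ is a continuous surjection $p:M\to B$ of compact metric spaces. For $Q\subseteq M$, $b\in B$ and $U\subseteq B$ we write $Q_b=Q\cap p^{-1}(b)$ and $Q_U=Q\cap p^{-1}(U)$. A property holds for a \emph{typical} point, or fibre, if it holds over a residual subset of the base. A continuous map $G$ from $(M,B,p)$ to $(M',B',p')$ is \emph{fibre-preserving} if $p'\circ G=g\circ p$ for some \emph{base map} $g$, which is then continuous. A \emph{graph bundle} $(E,B,p,\Gamma)$ is a fibre space which is, locally over $B$, the product with a finite graph $\Gamma$.

We call a compact set $M\subseteq E$ with $p(M)=B$ \emph{fibre-minimal} if it admits a minimal fibre-preserving selfmap. The base map is not prescribed. Every minimal set with full projection of a fibre-preserving map of $E$ is fibre-minimal. The converse holds if $E$ is the product of a Cantor set and a connected graph, by Lemma~\ref{L:approx}(d).

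Kolyada, Snoha and Trofimchuk \cite[Theorems A, C, E]{KST} proved that the typical fibres of such a minimal set $M$ are all homeomorphic to one model $Y$, and that $Y$ consists of circles exactly when $M$ has nonempty interior in $E$. For skew product circle flows the trichotomy is due to Huang and Yi \cite{HY}. Two problems are left open in \cite{KST}.

The first concerns non-typical fibres. If $Y$ consists of $m$ circles, every fibre is a union of circles containing $m$ disjoint ones, and for $m=1$ any union of two circles occurs \cite[Theorems C, D]{KST}. For nowhere dense $M$ no description is given, even for \emph{triangular maps} $(x,y)\mapsto(f(x),g(x,y))$ of the square. When $Y$ is a point, many examples of large fibres are known; see Floyd \cite{Fl}, Hric and J\"ager \cite{HJ}, and Deeley, Putnam and Strung \cite{DPS}. Invertible systems with finite $Y$ are the almost finite-to-one extensions, whose structure is described in \cite[Section 2]{HLSY}.

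The second problem, raised in \cite[Section 2]{KST}, is the converse: over an infinite base, when is a \emph{given} set $M\subseteq E$ a minimal set? The theorem on cantoroids provides a minimal map on a given space, but it does not take a prescribed projection into account.

\subsection{Almost products and thin sets}

A map is \emph{feebly open} if the image of every nonempty open set has nonempty interior. A continuous surjection $g$ is \emph{almost one-to-one} if the set $\Inj(g)=\{x:g^{-1}(g(x))=\{x\}\}$ is dense.

\begin{definition}
Let $(M,B,p)$ be a fibre space, $U\subseteq B$ an open set and $Y$ a model. A continuous map $\varphi:M_U\to Y$ is \emph{full} if $\varphi(M_b)=Y$ for all $b\in U$. It is a \emph{coordinate} if it maps $M_b$ homeomorphically onto $Y$ for typical $b\in U$. We call $M_U$ an \emph{almost product} with fibre $Y$ if it has a coordinate and $p|_{M_U}$ is feebly open.
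\end{definition}

If $M$ is an almost product, then $(p,\varphi):M\to B\times Y$ is almost one-to-one. The essential requirement is that $\varphi$ be continuous on non-typical fibres as well.

\begin{definition}
A fibre space is \emph{thin} if its typical fibre is a Cantor set, but there is no nonempty open $U\subseteq B$ with a full map from $M_U$ to a Cantor set.
\end{definition}

In particular, a set is not thin if its typical fibre is finite or consists of circles, or if it is a product over some nonempty open subset of the base.

\subsection{Main results}

The first theorem holds over every base. Its first assertion is essentially the trichotomy of \cite{KST}. We reprove it by a short argument, because our map need only be defined on $M$.

\begin{result}{Theorem A}
Let $M$ be a fibre-minimal set in a graph bundle $(E,B,p,\Gamma)$. Then $p|_M$ is feebly open and there is a model $Y$ homeomorphic to a typical fibre of $M$. Moreover:
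\begin{enumerate}
\item[(A1)] If $Y$ is finite or consists of circles, every point of $B$ has an open neighborhood $U$ such that $M_U$ is an almost product with fibre $Y$.
\item[(A2)] If $Y$ is a Cantor set, then for each $N\ge1$ every point of $B$ has an open neighborhood $U$ with a full map $M_U\to\{1,\dots,N\}$.
\end{enumerate}
\end{result}

Our main result is the converse. We also determine the infinite bases over which it holds.

\begin{result}{Theorem B}
Let $M$ be a compact set with full projection in a graph bundle over a cantoroid.
\begin{enumerate}
\item[(B1)] If $M$ is an almost product, then $M$ is fibre-minimal.
\item[(B2)] If $M$ is fibre-minimal and not thin, then $M$ is an almost product.
\end{enumerate}
If $B$ is an infinite compact metric space which is not a cantoroid, then (B1) fails in $B\times\Gamma$ for every graph $\Gamma$.
\end{result}

The case $M=B\times\{\text{point}\}$ of (B1) is the theorem on cantoroids from \cite{BDHSS}.

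Over a Cantor set the answer can be made explicit. Let $Y$ be a disjoint union of $m$ circles. We call a family of subsets of $\Gamma$, each homeomorphic to $Y$, \emph{compatible} if some continuous map from its union to $Y$ restricts to a monotone surjection on each member.

\begin{result}{Corollary C}
Let $B$ be a Cantor set and $\Gamma$ a connected graph. Let $M\subseteq B\times\Gamma$ be compact, with full projection, and not thin. Then $M$ is a minimal set of a fibre-preserving map of $B\times\Gamma$ if and only if one of the following holds.
\begin{enumerate}
\item[(C1)] $M$ is a finite disjoint union of compact sets, each projecting onto $B$ almost one-to-one.
\item[(C2)] $M$ is an almost product whose fibre is a Cantor set.
\item[(C3)] $M=\bigcup_{i=1}^r\overline{O_i}\times S_i$, where the $O_i$ are disjoint nonempty open sets with dense union, the $S_i$ are disjoint unions of the same number of circles, and the family $\{S_i:b\in\overline{O_i}\}$ is compatible for every $b\in B$.
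\end{enumerate}
A compact subset of the square which has infinite projection $B$ and is not thin is a minimal set of a triangular map if and only if $B$ is a Cantor set and (C1) or (C2) holds.
\end{result}

In particular, (C3) lists all minimal sets with full projection and nonempty interior in $B\times\Gamma$. The next theorem solves the problem of non-typical fibres in all three cases, thin sets included.

\begin{result}{Theorem D}
Let $K$ be a nonempty compact subset of a connected graph $\Gamma$, and let $Y$ be a model. Then $K$ occurs as a fibre of a minimal set with full projection and typical fibre $Y$, for some fibre-preserving map in some bundle with fibre $\Gamma$, if and only if
\begin{enumerate}
\item[(D1)] $Y$ has $N<\infty$ points and $K$ has at least $N$ components, or
\item[(D2)] $Y$ is a Cantor set and $K$ has infinitely many components, or
\item[(D3)] $Y$ consists of $m$ circles and $K$ is a union of circles with at least $m$ components.
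\end{enumerate}
In each case the bundle can be taken to be the product of a Cantor set and $\Gamma$.
\end{result}

It is tempting to expect that over a Cantor base \emph{all} minimal sets are almost products. Theorem~D disproves this. A minimal set of Cantor type may have a countable fibre; it then has no coordinate, and so it is thin by (B2). We do not know which thin sets are minimal. The last result shows that no Borel condition can describe all minimal sets.

\begin{result}{Theorem E}
The minimal sets of triangular maps form a non-Borel subset of the space of nonempty compact subsets of the square, with the Hausdorff metric.
\end{result}

Section~\ref{S:ex} illustrates these results and derives Theorem~E from Corollary~C. Preliminary facts are collected in Section~\ref{S:prelim}. In Section~\ref{S:iso} we construct the maps from which our minimal systems are assembled. Sections~\ref{S:A}, \ref{S:B} and \ref{S:D} contain the remaining proofs, none of which uses Section~\ref{S:ex}.

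\section{Some examples and proof of Theorem E}\label{S:ex}

\subsection{Examples of sets which are not minimal}

In the first two examples $B$ is a Cantor set, $b\in B$, and $B\setminus\{b\}$ is partitioned into open sets $O_1,O_2,O_3$, each accumulating at $b$.

\begin{example}[\emph{Three points}]
Let $S_1,S_2,S_3$ be the two-point subsets of a three-point set, and put $M=\bigcup\overline{O_i}\times S_i$. All fibres except $M_b$ have two points. A coordinate near $b$ would be injective on each $\{b\}\times S_i$, which is impossible for a map with two values. So $M$ is not fibre-minimal.
\end{example}

\begin{example}[\emph{The figure $\Theta$}]
Let $S_1,S_2,S_3$ be the three circles in the figure $\Theta$. With suitable orientations their homology classes add up to zero, so no map to a circle has degree $\pm1$ on all three. Hence $\bigcup\overline{O_i}\times S_i$ is not fibre-minimal. On the other hand, $\{S_1,S_2\}$ is compatible: wrap the common edge once around the circle and collapse the rest. Thus $(\overline{O_1}\times S_1)\cup(\overline{O_2\cup O_3}\times S_2)$ is a minimal set. In both sets the fibre over $b$ is $\Theta$ and all other fibres are circles.
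\end{example}

\begin{example}[\emph{A non-orientable circle bundle}]
Let $C_n\subseteq\mathbb S^1$ be a $1/n$-dense Cantor set. Then $B=(\mathbb S^1\times\{0\})\cup\bigcup_n C_n\times\{1/n\}$ is a cantoroid, so it admits a minimal map. Let $E$ be the pull-back to $B$ of the Klein bottle, viewed as a circle bundle over $\mathbb S^1$. A minimal set with full projection and nonempty interior would have circles as typical fibres, so it would equal $E$. By (B2), $E$ would have a coordinate. This map has degree $\pm1$ on typical fibres, hence on all fibres, and so it orients the fibres coherently. That is impossible over $\mathbb S^1\times\{0\}$. This answers in the negative the question in \cite[Section 2.2]{KST} on the existence of such minimal sets.
\end{example}

\subsection{Proof of Theorem E}

Identify $C=\{0,1\}^{\mathbb N}$ with the ternary Cantor set. Let $0$ be the zero sequence and $B_n$ the set of sequences whose first $1$ is in position $n$. For a nonempty compact $K\subseteq C$, let $K_n$ be the union of the cylinders of length $n$ meeting $K$, and put
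\[
M(K)=(\{0\}\times K)\cup\bigcup_{n\ge1}B_n\times K_n .
\]
This set is compact and depends continuously on $K$. Its projection onto $C$ is feebly open, its typical fibre is a Cantor set, and it is not thin. By Corollary~C it is a minimal set of a triangular map if and only if it has a coordinate.

A coordinate is full by Lemma~\ref{L:fibre}(d), so there is none if $K$ is countable. If $K$ is uncountable, let $\kappa$ be a retraction of $C$ onto a Cantor set $Y\subseteq K$. By Lemma~\ref{L:approx}(a) there are homeomorphisms $K_n\to Y$ within $1/n$ of $\kappa|_{K_n}$. Using them over the sets $B_n$, and $\kappa$ over $0$, we get a coordinate.

Thus $M(K)$ is a minimal set exactly when $K$ is uncountable. By Hurewicz's theorem \cite[Theorem 27.5]{Ke}, the uncountable compact subsets of $C$ do not form a Borel set. \qed

\section{Dynamical and topological preliminaries}\label{S:prelim}

The facts in this section are standard. Spaces are compact metric, and all metrics are denoted by $d$.

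\subsection{Almost one-to-one maps and minimality}

\begin{lemma}\label{L:a11}
Let $g:X\to X'$ be a continuous surjection.
\begin{enumerate}
\item[(a)] The following are equivalent: $g$ is almost one-to-one; no proper closed subset of $X$ is mapped onto $X'$; every nonempty open subset of $X$ contains the preimage of a nonempty open set. In this case $g$ is feebly open and $\Inj(g)$ is residual.
\item[(b)] If $g$ is almost one-to-one, then images and preimages of first category sets are of first category, and likewise for residual sets. Compositions of almost one-to-one maps are almost one-to-one.
\item[(c)] Minimal maps are almost one-to-one, and almost one-to-one extensions of minimal systems are minimal. If $T:X\to X$ is minimal and $O\ne\emptyset$ is open, then $X=\bigcup_{n=0}^kT^n(O)$ for some $k$.
\item[(d)] Every space is an almost one-to-one image of a closed subset of a Cantor set.
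\end{enumerate}
\end{lemma}

\begin{proof}
(a) A set mapped onto $X'$ contains $\Inj(g)$, so the first condition implies the second. The second implies the third: for an open set $O\neq\emptyset$ consider $X'\setminus g(X\setminus O)$. The third makes the open sets $\{x:\diam g^{-1}(g(x))<1/n\}$ dense, and their intersection is $\Inj(g)$.

(b) Preimages of nowhere dense sets are nowhere dense because $g$ is feebly open. Let $Z\subseteq X$ be closed and nowhere dense. If $g(Z)$ contained an open set $V\ne\emptyset$, the nonempty open set $g^{-1}(V)\setminus Z$ would miss $\Inj(g)$. For compositions, use $\Inj(g'\circ g)\supseteq\Inj(g)\cap g^{-1}(\Inj(g'))$.

(c) The assertion on extensions follows from (a), since a nonempty closed invariant set is mapped onto the minimal factor. For the other two see \cite{KST01} and \cite[Section 3.1]{KST}.

(d) Take a continuous surjection from a Cantor set, restrict it to a smallest possible closed set on which it is still onto (Zorn's lemma), and apply (a).
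\end{proof}

\begin{lemma}\label{L:arc}
Let $g:X\to X'$ be almost one-to-one. If an open set $J\subseteq X$ is homeomorphic to $(0,1)$ and $g(J)$ lies in an arc, then $g|_J$ is injective. If $X$ and $X'$ are finite disjoint unions of circles, then $g$ is a homeomorphism.
\end{lemma}

\begin{proof}
Regard $g|_J$ as a real function, and suppose $g(s)=g(t)$ with $s<t$. Either $g$ is constant on $[s,t]$, or it takes every value in some open interval at least twice on $[s,t]$. Both alternatives contradict the density of $\Inj(g)$.

For unions of circles it follows that $g$ is locally injective, hence open. Suppose two distinct points have the same image, and let $U,V$ be disjoint open neighborhoods of them. Then the nonempty open set $U\cap g^{-1}(g(V))$ misses $\Inj(g)$, a contradiction.
\end{proof}

\subsection{Typical fibres}

In a fibre space the map $b\mapsto M_b$ is upper semicontinuous. Hence its \emph{continuity points}, for the Hausdorff metric, form a residual set \cite[Theorem 1.4.13]{AF}. An open set which meets the fibre over a continuity point meets all nearby fibres.

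\begin{lemma}\label{L:fibre}
Let $(M,B,p)$ be a fibre space.
\begin{enumerate}
\item[(a)] If $p$ is feebly open, then $M_R$ is dense for every dense $R\subseteq B$. If the union of the fibres over continuity points is dense, then $p$ is feebly open.
\item[(b)] If $M$ admits a minimal fibre-preserving map, then $p$ is feebly open.
\item[(c)] If $p$ is feebly open and $P\subseteq M$ is residual, then $P_b$ is dense in $M_b$ for typical $b$.
\item[(d)] Let $U\subseteq B$ be open and $\varphi:M_U\to Y$ continuous. If $\varphi(M_b)=Y$ for a dense set of $b\in U$, then $\varphi$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate and (d) follows from compactness. In (b) the base map is minimal, so by Lemma~\ref{L:a11} one of its orbits consists of continuity points. An orbit lying over it is dense in $M$, and (a) applies.

In (c) we may assume that $P$ is open and dense, by Baire's theorem in $M_b$. Let $V$ belong to a countable base of $M$, and put $Z_V=p(V)\setminus p(V\cap P)$. If an open set $W$ meets $Z_V$, then $V\cap P\cap M_W$ is nonempty and open. Its projection has nonempty interior and lies in $W\setminus Z_V$. So $Z_V$ is nowhere dense. Every $b\notin\bigcup_VZ_V$ has the required property.
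\end{proof}

\subsection{Cantoroids, approximation and extension}

Collapsing the components of a cantoroid $B$ gives an almost one-to-one map onto a zero-dimensional space. This space has no isolated points, since an open component of $B$ would be an isolated point. Thus $B$ has an almost one-to-one map onto a Cantor set, and a typical point of $B$ has arbitrarily small clopen neighborhoods. Nonempty clopen subsets of $B$ are again cantoroids. They can be partitioned into any finite number of nonempty clopen sets.

\begin{lemma}\label{L:approx}
\begin{enumerate}
\item[(a)] A continuous surjection between Cantor sets is a uniform limit of homeomorphisms.
\item[(b)] A continuous map between two disjoint unions of $m$ circles is a uniform limit of homeomorphisms if and only if it is a monotone surjection.
\item[(c)] A continuous map from a zero-dimensional space to a graph is a uniform limit of embeddings.
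\item[(d)] If $A\subseteq X$ is closed and $\dim(X\setminus A)\le1$, every continuous map from $A$ to a connected graph extends continuously to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), partition the range into small clopen sets and map the preimage of each homeomorphically onto it. In (b), both conditions say that the map matches the circles bijectively and has a monotone lift of degree $\pm1$ on each. For (c), partition the domain into clopen sets with small images, and embed these sets in disjoint short arcs near their images. Part (d) is a case of Kuratowski's extension theorem \cite[p.~347, Theorem $1'$]{Ku}.
\end{proof}

We shall often change a continuous map on disjoint clopen sets $Q_1,Q_2,\dots$, continuously and by at most $1/j$ on $Q_j$. The result is a uniform limit of continuous maps, so it is continuous.

\section{Almost isomorphisms}\label{S:iso}

\begin{definition}
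Let $M$ and $M'$ be fibre spaces with feebly open projections. A fibre-preserving map $G:M\to M'$ is an \emph{almost isomorphism} if its base map $g$ is an almost one-to-one surjection and $G$ maps $M_b$ homeomorphically onto $M'_{g(b)}$ for typical $b$.
\end{definition}

Such a map is onto and almost one-to-one. Indeed, its image contains a typical fibre of $M'$, the set $\Inj(G)$ contains a typical fibre of $M$, and Lemma~\ref{L:fibre}(a) applies. Its restriction $M_{g^{-1}(A)}\to M'_A$ is an almost isomorphism for every nonempty clopen $A$. By Lemma~\ref{L:a11}(b), almost isomorphisms are closed under composition, and $\varphi\circ G$ is a coordinate whenever $\varphi$ is.

For the rest of this section $M$ is an almost product with fibre $Y$ in a graph bundle over a cantoroid $B$. A coordinate gives an almost isomorphism $M\to B\times Y$. We need one in the opposite direction.

\begin{lemma}\label{L:param}
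There are a Cantor set $C$ and an almost isomorphism $\beta:C\times Y\to M$.
\end{lemma}

\begin{proof}
We first find a set $\mathcal K$ of continuous maps $Y\to M$, compact in the uniform metric, which contains a homeomorphism onto $M_b$ for typical $b$.

If $Y$ is finite, take all maps. If $Y$ consists of circles, fix a parametrization by $Y$ of each of the finitely many subsets of $\Gamma$ homeomorphic to $Y$. Cover $B$ by finitely many closed trivializing sets and transport these parametrizations to the fibres over them. Let $\mathcal K$ consist of the resulting maps whose images lie in $M$.

If $Y$ is a Cantor set, choose $k_j\ge2$ such that $M$ can be covered by $k_j$ open sets of diameter less than $1/j$. Identify $Y$ with $\prod_j\{1,\dots,k_j\}$. Every Cantor set in $M$ can be partitioned into exactly $k_j$ Cantor sets of diameter less than $1/j$. Doing this successively for $j=1,2,\dots$, we obtain a homeomorphism from $Y$ onto any given Cantor set in $M$ which sends cylinders of length $j$ to sets of diameter at most $1/j$. Let $\mathcal K$ be the set of all maps with this last property. It is compact by the Arzel\`a--Ascoli theorem.

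The set $\{(b,e)\in B\times\mathcal K: e\text{ is injective and }e(Y)=M_b\}$ is Borel and has residual projection. By the Jankov--von Neumann theorem it has a section $b\mapsto e_b$ over its projection, measurable for the $\sigma$-algebra generated by analytic sets. This section has the Baire property, so its restriction to some residual set $R$ is continuous \cite[Theorems 18.1, 21.6, 8.38]{Ke}.

Let $\mathcal C\subseteq\mathcal K$ be the closure of $\{e_b:b\in R\}$. Each $e\in\mathcal C$ has its image in a single fibre $M_{g(e)}$, and $g:\mathcal C\to B$ is a continuous surjection. By continuity on $R$ we have $g^{-1}(b)=\{e_b\}$ for $b\in R$. Hence $g$ is almost one-to-one.

By Lemma~\ref{L:a11}(d) there is an almost one-to-one map $c\mapsto e^c$ from a zero-dimensional space $C$ onto $\mathcal C$. The composition $C\to B$ is almost one-to-one, hence feebly open, so $C$ has no isolated points. Put $\beta(c,y)=e^c(y)$.
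\end{proof}

\begin{lemma}\label{L:block}
Let $A,A'\subseteq B$ be nonempty clopen sets, let $\varphi$ and $\psi$ be coordinates on $M_A$ and $M_{A'}$ respectively, and let $\delta>0$. Then there is an almost isomorphism $G:M_A\to M_{A'}$ with $d(\psi(G(x)),\varphi(x))<\delta$ for all $x\in M_A$.
\end{lemma}

\begin{proof}
Take $\beta:C\times Y\to M_{A'}$ from Lemma~\ref{L:param} and an almost one-to-one map $\pi:A\to C$. The selfmaps $\theta_c=\psi(\beta(c,\cdot))$ of $Y$ depend continuously on $c$ and are homeomorphisms for typical $c$. Partition $C$ into nonempty clopen sets $C_i$ on which $\theta_c$ varies by less than $\delta$. Choose $c_i\in C_i$ such that $\theta_{c_i}$ is a homeomorphism, and put
\[
G(x)=\beta\bigl(c,\theta_{c_i}^{-1}(\varphi(x))\bigr)\qquad\text{if } c=\pi(p(x))\in C_i .
\]
This is the composition of $(\pi\circ p,\varphi)$, a fibre-preserving homeomorphism of $C\times Y$, and $\beta$. So it is an almost isomorphism. The point $\psi(G(x))=\theta_c(\theta_{c_i}^{-1}(\varphi(x)))$ is within $\delta$ of $\varphi(x)$.
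\end{proof}

\section{Proof of Theorem A}\label{S:A}

Let $F:M\to M$ be minimal and fibre-preserving, with base map $f$. By Lemma~\ref{L:fibre}(b), $p|_M$ is feebly open. Let $P$ be the set of continuity points $b\in\Inj(f)$ such that $\Inj(F)\cap M_b$ is dense in $M_b$. It is residual by Lemmas~\ref{L:a11} and \ref{L:fibre}(c). As with the homeo-part in \cite{KST}, we pass to the residual set
\[
R=B\setminus\bigcup_{i,j\ge0}f^{-i}\bigl(f^j(B\setminus P)\bigr).
\]
Then $R\subseteq P$, $f^{-1}(R)=R$, and $f|_R$ is a bijection of $R$. For $b\in R$ and $n\in\Z$ write $b_n=(f|_R)^n(b)$. Since $F$ is onto,
\begin{equation}\label{E:fib}
F^n:M_b\to M_{b_n}\ \text{ is an almost one-to-one surjection for } b\in R,\ n\ge0 .
\end{equation}

\emph{Step 1: the typical fibre when $M$ has nonempty interior.} In a local trivialization $M$ contains a set $W\times J$, where $W\neq\emptyset$ is open and $J$ is an open arc which is open in $\Gamma$. Let $J'\subseteq J$ be a closed arc. By Lemma~\ref{L:a11}(c), $M=\bigcup_{n\le k}F^n(W\times J')$ for some $k$.

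Fix $b\in R$. Then $M_b$ is the union of the sets $F^n(\{b_{-n}\}\times J')$ with $n\le k$ and $b_{-n}\in W$. By \eqref{E:fib} these are nondegenerate continua, so $M_b$ is a graph. We claim that every $x\in M_b$ has order $2$ in this graph.

Write $x=F^n(x')$ with $x'\in\{b_{-n}\}\times J'$ and $b_{-n}\in W$. If $x$ were an end-point, a small open arc around $x'$ would be mapped into an arc ending at $x$. This map would not be injective, contrary to Lemma~\ref{L:arc}.

Next, choose $l$ with $F^l(x)\in W\times J$. A small star-shaped neighborhood of $x$ in $M_b$ is mapped by $F^l$ into an arc. By Lemma~\ref{L:arc}, each of its open branches is mapped onto an open arc ending at $F^l(x)$. If there were three branches, two of these images would overlap in an open arc, contrary to \eqref{E:fib}. This proves the claim.

Thus $M_b$ is a disjoint union of circles for $b\in R$, and the maps \eqref{E:fib} are homeomorphisms by Lemma~\ref{L:arc}. Let $a\in R$ and write $M_a=\{a\}\times S$ in a local trivialization. Since $a$ is a continuity point and $\Gamma$ has only finitely many circles, $M_u=\{u\}\times S$ for all $u\in R$ in an open neighborhood $W_a$ of $a$. Since $M$ is the closure of $M_R$,
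\begin{equation}\label{E:prod}
M_{W_a}=W_a\times S .
\end{equation}
The orbit of each $b\in R$ enters $W_a$. Hence all fibres over $R$ are homeomorphic to $S$.

\emph{Step 2: the typical fibre when $M$ is nowhere dense.} This step follows the ideas of \cite{HY,KST}. Apply Lemma~\ref{L:fibre}(c) to $E$ and its subset $E\setminus M$. It shows that a typical $M_b$ is nowhere dense in the graph $E_b$, hence totally disconnected. If a typical fibre has no isolated points, it is a Cantor set.

Otherwise, for some $V$ in a countable base of $M$, the set $\{b:\card V_b=1\}$ is of second category. So it is dense in a nonempty open set $W$. The nonempty open set $V_W$ has at most one point over each continuity point. Since $M=\bigcup_{n\le k}F^n(V_W)$ for some $k$, the fibres over $R$ are finite. The maps \eqref{E:fib} are therefore bijections. If $a,b\in R$, the orbit of $b$ comes arbitrarily close to the continuity point $a$, so $\card M_b\ge\card M_a$. By symmetry, all fibres over $R$ have the same cardinality.

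\emph{Step 3: arbitrary fibres.} We first define a full map $\varphi_0$ on $M_W$ for some nonempty open $W$. In the case of circles use the second coordinate in \eqref{E:prod}. In the other cases let $N=\card Y$ if $Y$ is finite, and let $N$ be arbitrary if $Y$ is a Cantor set. Choose $a\in R$ with $M_a$ homeomorphic to $Y$, and cover $M_a$ by $N$ disjoint open subsets of $M$, each meeting $M_a$. Over a small neighborhood $W$ of $a$ these sets cover every fibre, and each of them meets every fibre. They define $\varphi_0:M_W\to\{1,\dots,N\}$.

Now let $b\in B$ be arbitrary. Choose $n$ with $f^n(b)\in W$ and put
\begin{equation}\label{E:pull}
U=f^{-n}(W),\qquad \varphi=\varphi_0\circ F^n\ \text{ on } M_U .
\end{equation}
By \eqref{E:fib} and Lemma~\ref{L:fibre}(d), $\varphi$ is full. If $Y$ is finite or consists of circles, the maps \eqref{E:fib} are homeomorphisms, so $\varphi$ is a coordinate. \qed

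\section{Proofs of Theorem B and Corollary C}\label{S:B}

\subsection{Proof of (B1)}

We build the map by cutting and stacking clopen towers, as is usual for Cantor minimal systems \cite{HPS}. The idea of passing from a space to a zero-dimensional one and back by almost one-to-one maps comes from \cite{BDHSS}. Here it is carried out fibrewise by Lemma~\ref{L:block}, which also lets us make the fibre maps follow a rotation of $Y$.

Identify $Y$ with $\Z/N\Z$, with the group of $2$-adic integers, or with $\mathbb S^1\times\Z/m\Z$, and give it an invariant metric. Let $\rho$ be a minimal rotation of $Y$, and put $q=N+1$, $3$ or $m+1$, respectively. Then $\rho^h$ is a minimal isometry whenever $h$ is a power of $q$. Fix a coordinate $\varphi:M\to Y$ and a base $U_1,U_2,\dots$ of nonempty open subsets of $M$.

A \emph{tower} consists of a partition of $B$ into nonempty clopen sets $L_1,\dots,L_h$, where $h$ is a power of $q$, and a map $F$ on $M\setminus M_{L_h}$ which restricts to an almost isomorphism $M_{L_i}\to M_{L_{i+1}}$ for each $i<h$. We call $L_1$ its \emph{bottom}, $L_h$ its \emph{top}, and
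\[
\psi=\rho^{-h}\circ\varphi\circ F^{h-1}:M_{L_1}\to Y
\]
its \emph{bottom coordinate}.

We shall construct towers numbered $n=0,1,\dots$, with decreasing bottoms $D_n$, decreasing tops $T_n$ and bottom coordinates $\psi_n$. The map of each tower will extend that of the previous one. We shall also choose numbers $0<\gamma_n\le1$ and put $\eps_n=2^{-n}\min(\gamma_1,\dots,\gamma_n)$. For $n\ge1$ the following will hold.
\begin{enumerate}
\item[(i)] $\diam D_n<1/n$. If $x,x'\in M_{D_n}$ and $d(\psi_{n-1}(x),\psi_{n-1}(x'))\le2\gamma_n$, then $d(x,x')<1/n$.
\item[(ii)] If $x\in M_{T_{n-1}\setminus T_n}$, then $F(x)\in M_{D_{n-1}}$ and $d(\psi_{n-1}(F(x)),\varphi(x))<\eps_n$.
\item[(iii)] $d(\psi_n(x),\psi_{n-1}(x))<\eps_n$ for $x\in M_{D_n}$.
\item[(iv)] Every point of $M_{D_n}$ visits $U_n$ on its way up the $n$-th tower.
\end{enumerate}

\emph{Step 1: cutting.} Tower $0$ has the single level $B$. Suppose that tower $n-1$ is given, with levels $L_1,\dots,L_h$. Write $D=D_{n-1}$, $T=T_{n-1}$, $\psi=\psi_{n-1}$ and $\sigma=\rho^h$. Let $r:D\to T$ be the base map of $F^{h-1}$.

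Choose $t$ such that $U_n$ meets $M_{L_t}$. The map $(p,\varphi)\circ F^{h-t}:M_{L_t}\to T\times Y$ is almost one-to-one. By Lemma~\ref{L:a11}(a) there are a nonempty clopen set $W\subsetneq T$ and a nonempty open set $V\subseteq Y$ such that
\begin{equation}\label{E:visit}
x\in M_{L_t}\ \text{ and }\ (p,\varphi)(F^{h-t}(x))\in W\times V\quad\Longrightarrow\quad x\in U_n .
\end{equation}
Since $\sigma$ is minimal, there are $s\ge1$ and $\eta>0$ such that every sequence of $s$ points $y_i\in Y$ with $d(y_{i+1},\sigma(y_i))<\eta$ meets $V$.

Choose a typical point $a$ of $r^{-1}(T\setminus W)$. Then $a\in\Inj(r)$, the map $\psi$ is injective on $M_a$, and $r(a)$ has arbitrarily small clopen neighborhoods. Let $T^1\subsetneq T\setminus W$ be such a neighborhood and put $D^1=r^{-1}(T^1)$. If $T^1$ is small enough, then $\diam D^1<1/n$, and any two points of $M_{D^1}$ with the same value of $\psi$ are less than $1/n$ apart. By compactness there is $\gamma_n$ such that (i) holds with $D_n=D^1$.

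Let $k\ge s+2$ be a power of $q$. Complete $T^1$ to a partition $T^1,\dots,T^k$ of $T$ into nonempty clopen sets with $T^2\cup\dots\cup T^{s+1}=W$. Taking preimages of this partition in all levels cuts the tower into $k$ columns. The $i$-th column has bottom $D^i=r^{-1}(T^i)$ and top $T^i$.

\emph{Step 2: stacking.} Choose $0<\delta<\min(\eta,\eps_n/k)$. By Lemma~\ref{L:block}, extend $F$ by almost isomorphisms $M_{T^i}\to M_{D^{i+1}}$, $1\le i<k$, such that $d(\psi(F(x)),\varphi(x))<\delta$. The columns, taken in order, now form a tower of height $kh$ with bottom $D_n=D^1$ and top $T_n=T^k$. Property (ii) is clear.

Let $x\in M_{D^1}$. For $1\le i\le k$ put $x_i=F^{ih-1}(x)\in M_{T^i}$ and $y_i=\varphi(x_i)$. Then $y_1=\sigma(\psi(x))$ and $y_{i+1}=\sigma(\psi(F(x_i)))$. Since $\sigma$ is an isometry,
\[
d(y_{i+1},\sigma(y_i))<\delta\qquad(1\le i<k).
\]
Hence $\psi_n(x)=\sigma^{-k}(y_k)$ is within $k\delta$ of $\psi(x)$, which gives (iii). Moreover $y_i\in V$ for some $2\le i\le s+1$. Since $T^i\subseteq W$, \eqref{E:visit} shows that the orbit of $x$ meets $U_n$ in the $i$-th column. This gives (iv).

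\emph{Step 3: the limit map.} The map $F$ is now defined and continuous off $M_{T_\infty}$, where $T_\infty=\bigcap T_n$. By (i), $\bigcap D_n$ is a single point $b$. By (iii), the maps $\psi_n$ converge uniformly on $M_b$ to a continuous map $\psi_\infty$. It is onto $Y$ because all $\psi_n$ are full. It differs from $\psi_{n-1}$ by at most $\sum_{j\ge n}\eps_j\le\gamma_n$, so it is injective by (i). Thus $\psi_\infty:M_b\to Y$ is a homeomorphism. Put
\[
F=\psi_\infty^{-1}\circ\varphi\quad\text{on } M_{T_\infty}.
\]
Then $F$ sends fibres into fibres, and its restriction to $M_{T_\infty}$ is continuous.

To prove that $F$ is continuous, it remains to consider sequences $x_j\to x\in M_{T_\infty}$ with $x_j\in M_{T_{n_j-1}\setminus T_{n_j}}$. Here $n_j\to\infty$, so by (ii) every limit point $z$ of $(F(x_j))$ lies in $M_b$. For fixed $n$ and $n_j>n$, properties (ii) and (iii) give
\[
d(\psi_n(F(x_j)),\varphi(x_j))\le\sum_{i>n}\eps_i\le2^{-n}.
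\]
Hence $d(\psi_n(z),\varphi(x))\le2^{-n}$ for every $n$. So $\psi_\infty(z)=\varphi(x)$, that is, $z=F(x)$.

Finally, $F(M_{T_n})\subseteq M_{D_n}$ for every $n$. Every orbit reaches $M_{T_n}$, then enters $M_{D_n}$, and then meets $U_n$ by (iv). Thus $F$ is minimal. \qed

\subsection{Proof of (B2)}

Let $F$ be a minimal fibre-preserving map on $M$, with base map $f$. Since $B$ is a cantoroid, the set $W$ in \eqref{E:pull} can be shrunk to a nonempty clopen set. Then the sets $U$ are clopen, and finitely many of them cover $B$. After making them disjoint we can combine the maps \eqref{E:pull} into one continuous map on $M$. If $Y$ is finite or consists of circles, this map is a coordinate and we are done.

Let $Y$ be a Cantor set. Since $M$ is not thin, there is a full map $\varphi_0:M_W\to Y$ for some nonempty open $W$. The same procedure shows that the set $\Phi$ of full maps $M\to Y$ is nonempty. It is complete in the uniform metric. We shall prove that a typical element of $\Phi$ is a coordinate.

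\medskip
\emph{Claim.} Let $Q\subseteq M$ and $A\subseteq p(Q)$ be nonempty clopen subsets of $M$ and $B$. Then there are a nonempty clopen set $A'\subseteq A$ and a full map $Q_{A'}\to Y$.

\emph{Proof of Claim.} Fix $\varphi\in\Phi$. Finitely many sets $F^n(Q_A)$ cover $M$, and $(p,\varphi)(M)=B\times Y$. So one of the compact sets $(p,\varphi)(F^n(Q_A))$ contains a product $W'\times Y'$ of nonempty clopen sets. Put $A'=f^{-n}(W')$. If $b\in A'\cap\Inj(f^n)$, then $b\in A$ and $\varphi(F^n(Q_b))\supseteq Y'$. Such points are dense in $A'$, so $A'\subseteq A$. Compose $\varphi\circ F^n$ with a continuous selfmap of $Y$ sending $Y'$ onto $Y$. By Lemma~\ref{L:fibre}(d) the result is full on $Q_{A'}$. This proves the claim.
\medskip

Call a map \emph{$\eps$-injective} if any two points with the same image are less than $\eps$ apart. For a nonempty open $V\subseteq B$, let $\Phi(V,\eps)$ be the set of $\varphi\in\Phi$ which are $\eps$-injective on $M_b$ for some $b\in V$. By compactness this set is open in $\Phi$. We show that it is dense.

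Let $\varphi\in\Phi$ and $\delta>0$. Let $\mathcal P$ be a partition of $Y$ into nonempty clopen sets of diameter less than $\delta$. Choose a typical $b\in V$. Cover the Cantor set $M_b$ by finitely many disjoint open sets of diameter less than $\eps$, each meeting $M_b$ and each mapped by $\varphi$ into one element of $\mathcal P$. For a small clopen neighborhood $A\subseteq V$ of $b$, their traces $Q^1,\dots,Q^s$ on $M_A$ form a clopen partition of $M_A$ with $p(Q^i)=A$. Applying the claim $s$ times, we find a nonempty clopen $A'\subseteq A$ such that every $Q^i_{A'}$ has a full map to a Cantor set.

Since $\varphi$ is full, each $P\in\mathcal P$ contains $\varphi(Q^i)$ for at least one $i$. Partition $P$ into Cantor sets $Y_i$, one for each such $i$. Let $\varphi'$ equal $\varphi$ off $M_{A'}$, and let it be a full map to $Y_i$ on $Q^i_{A'}$. Then $\varphi'\in\Phi(V,\eps)$, and $\varphi'$ is within $\delta$ of $\varphi$.

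By Baire's theorem some $\varphi$ lies in $\Phi(V,1/n)$ for all $n$ and all $V$ in a countable base of $B$. For each $n$, the set of $b$ such that $\varphi$ is $1/n$-injective on $M_b$ is then dense, and it is open by compactness. So $\varphi$ is injective on a typical fibre. Being full, it is a coordinate. \qed

\subsection{Bases which are not cantoroids}

We prove the last assertion of Theorem~B. Fix $t\in\Gamma$. If $B$ has an isolated point, the almost product $B\times\{t\}$ admits no minimal map, because it is infinite.

Otherwise some nonempty open set $V\subseteq B$ contains no one-point component of $B$. Choose a nonempty open set $W$ with $V\not\subseteq\overline W$. By Lemma~\ref{L:a11}(d) there are a compact zero-dimensional set $Z\subseteq\Gamma\setminus\{t\}$ and an almost one-to-one map $g:Z\to\overline W$. Put
\[
M'=\{(g(z),z):z\in Z\},\qquad M=M'\cup\bigl(\overline{B\setminus\overline W}\times\{t\}\bigr).
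\]
The projection $M\to B$ is almost one-to-one, so $M$ is an almost product with a one-point fibre. The set $M'$ is zero-dimensional and clopen in $M$.

Suppose that $F:M\to M$ is minimal. The set $O=(V\setminus\overline W)\times\{t\}$ is nonempty and open in $M$, so there are $n$ and $x\in O\cap\Inj(F^n)$ with $F^n(x)\in M'$. The component of $x$ in $M$ is mapped by $F^n$ to a point, so it equals $\{x\}$. Hence $x$ has arbitrarily small compact open neighborhoods in $O$. Their projections are clopen in $B$. Thus $\{p(x)\}\subseteq V$ is a component of $B$, a contradiction. \qed

\subsection{Proof of Corollary C}

By Lemma~\ref{L:approx}(d), the second coordinate of a fibre-preserving selfmap of $M$ extends to $B\times\Gamma$. So by Theorem~B, $M$ is a minimal set if and only if it is an almost product. It remains to identify the almost products. Those with finite fibre are exactly the sets in (C1), the compact pieces being the level sets of a coordinate.

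Let $M$ be an almost product whose fibre $Y$ consists of circles, with coordinate $\varphi$. For each $S\subseteq\Gamma$ homeomorphic to $Y$, let $O_S$ be the interior of $\{b:M_b=\{b\}\times S\}$. Since $M$ is fibre-minimal, \eqref{E:prod} shows that the union of these disjoint sets is dense. By feeble openness, $M=\bigcup_S\overline{O_S}\times S$. If $b\in\overline{O_S}$, then $\varphi(b,\cdot)|_S$ is a uniform limit of homeomorphisms. By Lemma~\ref{L:approx}(b) it is a monotone surjection. So (C3) holds.

Conversely, assume (C3). Then $M_{O_i}=O_i\times S_i$, and these sets have dense union in $M$. Hence $p|_M$ is feebly open. Fix $b\in B$ and let $\kappa$ be a map showing that $\{S_i:b\in\overline{O_i}\}$ is compatible. Choose a clopen neighborhood $A$ of $b$ meeting only those $\overline{O_i}$ which contain $b$. Then $(u,y)\mapsto\kappa(y)$ is a continuous map on $M_A$.

Partition $A\cap\bigcup O_i$ into clopen sets $A_1,A_2,\dots$, each contained in one $O_i$. If $A_j\subseteq O_i$, replace $\kappa$ over $A_j$ by a homeomorphism $S_i\to Y$ within $1/j$ of $\kappa|_{S_i}$. This gives a coordinate on $M_A$. Finitely many such sets $A$ cover $B$, and after making them disjoint we obtain a coordinate on $M$.

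For the statement on the square, recall that an infinite minimal set of an interval map is a Cantor set. Conversely, both components of a fibre-preserving selfmap of $M$ extend by Tietze's theorem, and they give a triangular map. \qed

\section{Proof of Theorem D}\label{S:D}

\subsection{Necessity}

By Theorem~A and Lemma~\ref{L:fibre}(d), every fibre can be mapped continuously onto $Y$ if $Y$ is finite or consists of circles. It can be mapped onto every nonempty finite set if $Y$ is a Cantor set. This gives the bounds on the number of components.

In the case of circles, work in a local trivialization. By feeble openness, any $x\in M_b$ is a limit of points of typical fibres $\{b_j\}\times S_j$. We may assume that $S_j=S$ does not depend on $j$, and then $x\in\{b\}\times S\subseteq M_b$. So $M_b$ is a union of circles, as was shown in \cite[Theorem C]{KST}.

\subsection{Realization of (D1) and (D3)}

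Let $B$ be a Cantor set and $b\in B$. Partition $B\setminus\{b\}$ into nonempty clopen sets $B_1,B_2,\dots$ converging to $b$.

In case (D1), partition $K$ into nonempty clopen sets $K^1,\dots,K^N$. In each $K^i$ choose a sequence $(y^i_n)_n$ all of whose tails are dense. Then
\[
M=(\{b\}\times K)\cup\bigcup_nB_n\times\{y_n^1,\dots,y_n^N\}
\]
satisfies (C1). So it is a minimal set with the required fibres.

In case (D3), partition $K$ into nonempty clopen sets $K^1,\dots,K^m$ and triangulate $K$. Every edge lies on a circle. Lying on a common circle is therefore an equivalence relation on edges; its classes are the blocks of the graph $K$. Mark one edge in each class.

Define $\kappa:K\to\mathbb S^1\times\{1,\dots,m\}$ as follows. It wraps each marked edge of $K^i$ once around $\mathbb S^1\times\{i\}$, starting and ending at $(1,i)$, and it sends the rest of $K^i$ to $(1,i)$. A circle through a marked edge contains no other marked edge, so $\kappa$ maps it monotonically onto a circle. Such circles cover $K$.

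Let $S_1,\dots,S_r$ be all the unions of $m$ such circles, one from each $K^i$. They form a compatible family with union $K$. Put $O_j=\bigcup\{B_n:n\equiv j\pmod r\}$. Then $M=\bigcup_j\overline{O_j}\times S_j$ satisfies (C3), and $M_b=\{b\}\times K$.

\subsection{Realization of (D2)}

If $K$ has only countably many components, no almost product with Cantor fibre has $K$ as a fibre. So a separate construction is needed. It combines a constant-length $S$-adic system with the classical device of blowing up a backward orbit (compare \cite{HJ} and \cite[Section 2.3]{KST}).

\medskip
\emph{Step 1: a minimal system with a countable fibre.} For $j\ge1$ put $A_j=\{0,\dots,j\}$. List all surjections $A_{j+1}\to A_j$ as $c_{j,0},\dots,c_{j,r_j-1}$, with $c_{j,0}(a)=\min(a,j)$. Define words $w_j(a)$, $a\in A_j$, over $\{0,1\}$ by
\[
w_1(a)=a,\qquad w_{j+1}(a)=w_j(c_{j,0}(a))\,w_j(c_{j,1}(a))\cdots w_j(c_{j,r_j-1}(a)).
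\]
The $j+1$ words of level $j$ are distinct and have a common length $\ell_j$. Each of them is a block of every word of level $j+1$.

Let $B=\varprojlim\Z/\ell_j\Z$ and $f(b)=b+1$. Write $b=(b_j)$ with $0\le b_j<\ell_j$ and $b_{j+1}=b_j+i_j\ell_j$. Let $\widehat X$ be the set of pairs $(b,x)\in B\times\{0,1\}^{\mathbb N}$ such that, for every $j$, the sequence $x$ arises from an infinite concatenation of words of level $j$ by erasing the first $b_j$ letters. This set is compact and invariant under $T=f\times\text{shift}$.

Call $b$ \emph{regular} if $i_j<r_j-1$ for infinitely many $j$, or equivalently if $\ell_j-b_j\to\infty$. The point $0$ is regular, and so are all but countably many points. Let $b$ be regular and let $a_j\in A_j$ satisfy $c_{j,i_j}(a_{j+1})=a_j$ for all $j$. The words obtained from $w_j(a_j)$ by erasing $b_j$ letters extend one another, and their limit gives a point of $\widehat X_b$.

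Since the maps $c_{j,i}$ are onto, any one term $a_{j+1}$ of such a sequence can be prescribed. If $i_j<r_j-1$, the first $\ell_j-b_j$ letters of the limit are followed by $w_j(c_{j,i_j+1}(a_{j+1}))$. This can be any of the $j+1$ words of level $j$. Hence $\widehat X_b$ is infinite for regular $b$.

Let $X$ be a minimal set of $(\widehat X,T)$. We claim that $X_b=\widehat X_b$ for regular $b$. Let $(b,x)\in\widehat X$ and $j\ge1$. Then $x$ begins with the last $\ell_j-b_j$ letters of some $w_j(a)$. Since $w_j(a)$ is a block of every word of level $j+1$, every orbit in $\widehat X$ contains a point $(b',x')$ such that $b'_j=b_j$ and $x'$ begins with the same $\ell_j-b_j$ letters. Letting $j\to\infty$ proves the claim.

If $(0,x)\in X$, then $x$ begins with a unique word $w_j(a_j)$ of each level, and $a_j=\min(a_{j+1},j)$. So $a_j=\min(a,j)$ for a unique $a\in\{0,1,\dots,\infty\}$, and every such $a$ occurs. Thus $X_0$ is a convergent sequence together with its limit, and a typical fibre of $X$ is infinite.

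\medskip
\emph{Step 2: replacing $X_0$ by $K$.} The space of components of $K$ is infinite, compact and zero-dimensional. A strictly decreasing clopen base at one of its non-isolated points gives a continuous surjection $\kappa:K\to X_0$. Let $\lambda:Z\to K$ be a continuous surjection from a Cantor set, and put $\mu=\kappa\circ\lambda$.

By Lemma~\ref{L:fibre}(b), $X_0$ is nowhere dense in $X$. Partition $X\setminus X_0$ into nonempty clopen sets $Q_1,Q_2,\dots$ with diameters tending to $0$. Then $\dist(Q_j,X_0)\to0$, and every neighborhood of a point of $X_0$ meets infinitely many $Q_j$.

Take a sequence $(t_i)$ in $Z$ all of whose tails are dense. Choose $j(1)<j(2)<\cdots$ with $\dist(\mu(t_i),Q_{j(i)})<1/i$, and put $z_{j(i)}=t_i$. For every other $j$ choose $z_j\in Z$ such that $\mu(z_j)$ is a point of $X_0$ nearest to $Q_j$. Let $\chi:X\setminus X_0\to Z$ equal $z_j$ on $Q_j$. Then $\chi$ is continuous, and the closure of its graph meets $X_0\times Z$ exactly in $\{(\mu(z),z):z\in Z\}$.

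Let $X^*$ be the dense invariant subset of $X$ lying over $B\setminus\{0,-1,-2,\dots\}$. Let $X'\subseteq X\times Z^{\mathbb N}$ be the closure of
\[
\bigl\{\bigl(\xi;\chi(\xi),\chi(T\xi),\chi(T^2\xi),\dots\bigr):\xi\in X^*\bigr\}.
\]
It is invariant under $T'=T\times\text{shift}$. The projection $X'\to X$ is one-to-one over $X^*$, and the preimage of $X^*$ is dense. By Lemma~\ref{L:a11}(c), $(X',T')$ is minimal. For $n\ge1$ the map $\chi\circ T^n$ is continuous at the points of $X_0$. Therefore
\[
X'_0=\bigl\{\bigl(\mu(z);z,\chi(T\mu(z)),\chi(T^2\mu(z)),\dots\bigr):z\in Z\bigr\}.
\]
We identify this fibre with $Z$. On it, the value of $T'$ depends only on $\mu(z)$, hence only on $\lambda(z)$.

Let $M$ be the quotient of $X'$ obtained by identifying points of $X'_0$ with the same image under $\lambda$. The equivalence relation is closed, so $M$ is a compact metrizable fibre space over $B$. The map $T'$ induces a fibre-preserving map of $M$, which is minimal because it is a factor of $T'$. We have $M_0=K$, the set $M\setminus M_0$ is zero-dimensional, and a typical fibre of $M$ is infinite.

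\medskip
\emph{Step 3: embedding in $B\times\Gamma$.} By Lemma~\ref{L:approx}(d), the inclusion $M_0=K\subseteq\Gamma$ extends to a continuous map $g:M\to\Gamma$. Partition $B\setminus\{0\}$ into clopen sets $B_1,B_2,\dots$. By Lemma~\ref{L:approx}(c) we may change $g$ by at most $1/n$ on each $M_{B_n}$ so that it becomes injective there. Then $(p,g)$ embeds $M$ in $B\times\Gamma$ as a fibre-minimal set whose fibre over $0$ is $\{0\}\times K$.

By Lemma~\ref{L:approx}(d) again, this set is a minimal set of a fibre-preserving map of $B\times\Gamma$. Its typical fibre is infinite and totally disconnected, so it is a Cantor set by Theorem~A. \qed

\end{document}
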